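\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{com}{Comment}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\KK{\mathcal K}
\def\EE{\mathcal E}
\def\ee{\mathbf e}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\def\pcor{\phi^{\mathrm{cor}}}
\def\pcom{\phi^{\mathrm{com}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE The field-state operator of a magnetically controlled\\[1mm] Vlasov-Poisson plasma}\\[3mm]
{\Large The sharp class of admissible fields}
\end{center}
\begin{center}
Claude\\
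Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The three dimensional Vlasov-Poisson system can be controlled by an external magnetic field. Knopf proved that each field in $L^2(0,T;W^{2,\beta}\cap H^1)$, $\beta>3$, induces a unique state and that a tracking problem has an optimal solution. We determine how much spatial regularity of the field is needed for the state to be unique. Fields with modulus of continuity $\omega$ induce unique states for all initial data in $C^2_c$ if and only if $\int_0^1\mathrm dr/\sqrt{r\omega(r)}=\infty$. In that case the field-state operator is compact and optimal controls exist. Otherwise, an arbitrarily small $C^k$-perturbation of any given datum and an arbitrarily small divergence free field produce a continuum of bounded, compactly supported solutions, although the linear Vlasov equation is well posed. In particular, the exact range in the scale $W^{2,\beta}$ is $\beta\ge3$.

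\medskip
\textit{Keywords}: Vlasov-Poisson equation, optimal control, Osgood condition, non-uniqueness.
\end{abstract}

\section{Introduction}

A collisionless plasma in an external magnetic field $B=B(t,x)$ is described by the initial value problem
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\partial_xf+(E_f+v\times B)\cdot\partial_vf=0,\qquad f|_{t=0}=\mathring f,\\[1mm]
E_f=\KK*\rho_f,\qquad \rho_f=\int f\dd v,\qquad \KK(x)=x/|x|^3 .
\end{cases}
\end{equation}
Here $f=f(t,x,v)\ge0$ is the density of the particles in phase space $\RR^3\times\RR^3$ at time $t\in[0,T]$, and $E_f$ is their electric field. For $B=0$, global classical solutions were obtained by K.~Pfaffelmoser \cite{pf}, by P.-L.~Lions and B.~Perthame \cite{lp} and by J.~Schaeffer \cite{sch}; see the survey \cite{rein}. G.~Loeper \cite{loeper} proved that weak solutions with bounded $\rho_f$ are unique. E.~Miot \cite{miot} relaxed this hypothesis by using that the characteristic system is of second order. G.~Crippa, M.~Inversi, C.~Saffirio and G.~Stefani \cite{ciss} formulated the resulting second order Osgood condition for the electric field.

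To use $B$ as a control one needs the \emph{field-state operator} $B\mapsto f_B$. For $\mathring f\in C^2_c(\RR^6)$, P.~Knopf \cite[Theorems 12 and 16]{knopf} constructed it on the set
\begin{equation}\label{BK}
\mathbb B_K^\beta:=\big\{B \;\big|\; \|B\|_{L^2(0,T;W^{2,\beta})}+\|B\|_{L^2(0,T;H^1)}\le K\big\}
\end{equation}
with $\beta>3$, and showed that the cost functional
\begin{equation}\label{J}
J(B):=\frac12\|f_B(T)-f_d\|_{L^2(\RR^6)}^2+\frac\lambda2\|D_xB\|^2_{L^2([0,T]\times\RR^3)},\qquad\lambda\ge0,
\end{equation}
attains its minimum there. Fields generated by coils are treated in \cite{kw}. Uniqueness of the state has since been proved for rougher fields. A.~Rege covered Lipschitz fields in \cite{rege1} and log-Lipschitz fields on the torus in \cite{rege2}, where he remarks that the method extends to the moduli $r|\log r|^\gamma$ with $\gamma<3/2$. Log-Lipschitz fields are also considered by J.~Junn\'e and A.~Rege \cite{jr}.

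We will show that the decisive condition on the modulus of continuity $\omega$ of $B(t,\cdot)$ is
\begin{equation}\label{O}
\int_0^1\frac{\mathrm dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
For $\omega(r)=r|\log r|^\gamma$ near $0$ it means $\gamma\le2$. Our results are the following.
\begin{itemize}
\item If \eqref{O} holds, every $B\in L^1(0,T;C^\omega)$ induces a unique state, the field-state operator is compact on balls of $L^2(0,T;C^\omega)$, and $J$ has a minimizer (Theorems \ref{WP} and \ref{OC}).
\item If \eqref{O} fails, then arbitrarily $C^k$-close to any given datum there is a datum that launches a continuum of solutions, for a divergence free field that is arbitrarily small in $L^\infty(0,T;C^\omega)$ (Theorem \ref{NU}).
\item The state is unique for all $B\in\mathbb B^\beta_K$ and all $\mathring f\in C^2_c$ if and only if $\beta\ge3$ (Corollary \ref{SOB}).
\end{itemize}
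The first item adapts the arguments of \cite{sch,knopf,miot,ciss}. The second is the main result. Its field lies in $L^\infty(0,T;W^{1,p})$ for every $p<\infty$, so the linear Vlasov equation is well posed by the theory of R.~DiPerna and P.-L.~Lions \cite{dl}. In contrast to the linear examples of \cite{ck}, uniqueness is thus destroyed by the coupling to the electric field.

We add to the datum a sequence of ever smaller charge packets. The magnetic field folds the $n$-th packet into thin layers by a baker's map, exposes these layers to the electric field of packet $n+1$, and unfolds them again, much as in a plasma echo \cite{echo}. A displacement of packet $n+1$ shifts the layers, and unfolding turns this shift into a displacement of the heavier packet $n$. If \eqref{O} fails, infinitely many such rounds fit into a finite time.

Other non-uniqueness results for the Vlasov-Poisson system are due to M.~Iacobelli \cite{iac}, in one dimension with a source term, and to F.~Huang, J.~Wu and H.~Xiong \cite{hwx}, for $B=0$ and data in $L^1\cap L^\infty$ with unbounded support. Our construction shares its outer scheme with \cite{hwx}: packets coupled through their dipole fields, a seed normalized by the product of the gains, and a limit of finite chains. In both works $\rho_f$ is unbounded. Here it is bounded and the datum is in $C^k_c$. The thin layers therefore have to be created and removed again by the force $v\times B$, with an error below a high power of the size of the packet.

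\section{Notation and preliminaries}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty[$ that vanishes exactly at $0$. We put
\[
\|u\|_\omega:=\|u\|_\infty+\sup_{x\ne x'}\frac{|u(x)-u(x')|}{\omega(|x-x'|)}
\]
and write $B\in L^p(0,T;C^\omega)$ if $B$ is measurable and $t\mapsto\|B(t)\|_\omega$ lies in $L^p$. The unit vectors of $\RR^3$ are $\ee_1,\ee_2,\ee_3$. We fix a smooth $\chi\colon\RR\to[0,1]$ with support in $[-2,2]$ and $\chi=1$ on $[-1,1]$. Initial data are always nonnegative.

\begin{lem}\label{POT}
\begin{itemize}
\item[\textnormal{(a)}] Let $\rho_1,\rho_2\in L^1\cap L^\infty(\RR^3)$ be the images of one measure under maps $X_1,X_2$ with $|X_1-X_2|\le r$. Then $\|\KK*(\rho_1-\rho_2)\|_\infty\le Cr\log(e+1/r)$, where $C$ depends only on the norms of $\rho_1,\rho_2$. In particular, $\KK*\rho_1$ has the modulus $Cr\log(e+1/r)$.
\item[\textnormal{(b)}] Let $g=g(y,w)\ge0$ be supported in $\{|(y,w)|\le\varrho,\ (y_1,w_1)\in U\}$, where $\varrho\ge1$ and $U\subset\RR^2$ has area $|U|$. Then
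\[
\sup_x\iint\frac{g(y,w)}{|x-y|^2}\dd y\dd w\le C\|g\|_\infty|U|\,\varrho^3\log\big(2+\varrho/|U|\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
\textit{Item} (a): Where $|x-X_1|\le2r$ we estimate the two kernels separately and obtain $Cr$. Elsewhere $|\KK(x-X_1)-\KK(x-X_2)|\le Cr|x-X_1|^{-3}$. For the last assertion let $X_2$ be a translate of $X_1$.

\textit{Item} (b): Write $y'=(y_2,y_3)$. For $|x'-y'|>|U|$ we use $\int g\dd y_1\dd w\le C\|g\|_\infty|U|\varrho^2$, and integrating $|x'-y'|^{-2}$ gives the logarithm. For $|x'-y'|\le|U|$ we use $\rho_g\le C\|g\|_\infty\varrho^3$ and $\int|x-y|^{-2}\dd y_1=\pi/|x'-y'|$.
\end{proof}

\begin{lem}\label{OSG}
Let $\omega$ satisfy \eqref{O} and put $\Omega(r):=\omega(r)+r\log(e+1/r)$. Suppose that $\xi,\eta\ge0$ are bounded, $0\le b\in L^1(0,T)$, $\delta>0$ and
\begin{equation}\label{INEQ}
\xi(t)\le\delta+\int_0^t\eta\dd s,\qquad \eta(t)\le\delta+\int_0^tb\,\big(\eta+\Omega(\xi)\big)\dd s .
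\end{equation}
Then $\sup(\xi+\eta)$ is bounded by a quantity that tends to $0$ with $\delta$, uniformly for bounded $\|b\|_{L^1}$.
\end{lem}

\begin{proof}
As $\omega(r)/r$ is nonincreasing, \eqref{O} is equivalent to the divergence of $\sum_ja_j$, where $a_j=2^j\sqrt{r_j/\omega(r_j)}$ and $r_j=\exp(-2^j)$. The corresponding terms for $\Omega$ are at least $C^{-1}\min\{a_j,1\}$. Hence $\Omega$ satisfies \eqref{O} too.

The function $h(r):=\sqrt{r\Omega(r)}\ge r$ is concave with $h'(r)\ge\frac12\sqrt{\Omega(r)/r}$. Let $\bar\xi,\bar\eta$ be the right-hand sides in \eqref{INEQ} and $D:=\bar\xi+h^{-1}(\bar\eta)$. Then $D(0)\le2\delta$ and
\[
D'\le h(D)+2\sqrt{D/\Omega(D)}\;b\,\big(h(D)+\Omega(D)\big)\le(1+4b)\,h(D).
\]
Thus $\int_{2\delta}^{D(t)}\mathrm dr/h(r)\le T+4\|b\|_{L^1}$, and the claim follows.
\end{proof}

\section{Admissible fields and the field-state operator}

\subsection{Classical solutions for smooth external fields}

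We call $B$ \emph{smooth} if it has compact support and is piecewise continuous in $t$ with values in $C^2_b(\RR^3;\RR^3)$. For such a field and $\mathring f\in C^2_c$, problem \eqref{VP} has a unique compactly supported classical solution on $[0,T]$. This is \cite[Theorem 7]{knopf}, applied on each interval of continuity. We need a bound on the support that involves no derivatives of $B$.

\begin{lem}\label{SUP}
The radius of $\supp f$ is bounded in terms of $T$, $\|\mathring f\|_\infty$, the radius of $\supp\mathring f$ and $\|B\|_{L^1(0,T;L^\infty)}$. In terms of these quantities, $\|\mathring f\|_{C^1_b}$ and $\|D_xB\|_\infty$, one can also bound $\|D_xE_f\|_\infty$ and the derivative of the characteristic flow on $\supp f$.
\end{lem}

\begin{proof}
We use Schaeffer's decomposition \cite{sch} and, as in \cite{knopf}, the fact that $B$ does no work. Let $P:=1+\max\{|v| : (t,x,v)\in\supp f\}$. Conservation of energy gives $\iint|v|^2f\le C$ and $\|\rho_f\|_{5/3}\le C$. The inequality
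\[
\big\||\cdot|^{-2}*\rho\big\|_\infty\le C\|\rho\|_{5/3}^{5/9}\|\rho\|_\infty^{4/9}
\]
from \cite{rein} then yields $\|E_f\|_\infty\le CP^{4/3}$. Put $p:=P^{2/3}$ and $r:=P^{-13/6}$. We divide $[0,T]$ into at most $CP^{2/3}$ intervals $I$ on each of which all velocities in the support change by at most $p/8$.

Fix a characteristic $(X^*,V^*)$ in the support. Then $\frac{\mathrm d}{\mathrm dt}|V^*|\le|E_f(t,X^*)|$, and we estimate $\int_I|E_f(t,X^*)|\dd t$. The particles with $|v|\le p$ or $|v-V^*|\le p$ at the beginning of $I$ have spatial density at most $Cp^3$ throughout $I$, so they contribute $C|I|p^{4/3}$. The charge within distance $r$ of $X^*$ contributes $C|I|rP^3$. The particles outside the first group have total mass at most $Cp^{-2}$. For each of them the component of $X-X^*$ in a fixed direction increases at rate at least $p/2$, so that $\int_I\min\{|X-X^*|^{-2},r^{-2}\}\dd t\le C/(rp)$. Summing over $I$,
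\[
P\le C\big(1+p^{4/3}+rP^3+P^{2/3}r^{-1}p^{-3}\big)\le CP^{8/9}.
\]
This bounds the support. The second assertion follows from $\|D_xE_f\|_\infty\le C(1+\ln_+\|\partial_xf\|_\infty)$ (see \cite{rein}) and Gronwall's lemma, as in \cite[Lemma 8]{knopf}.
\end{proof}

\subsection{Weak solutions for admissible external fields}

\begin{defn}
Let $B\in L^1_{loc}([0,T]\times\RR^3;\RR^3)$. A \textbf{weak solution} of \eqref{VP} is a bounded, compactly supported function $f\ge0$ on $[0,T]\times\RR^6$ that is weakly-$*$ continuous in $t$, satisfies the Vlasov equation in the sense of distributions and has $f(0)=\mathring f$.
\end{defn}

We will twice use the following \emph{compactness property}. Suppose that $B_j\to B$ in $L^1_{loc}$, that $\mathring f_j\to\mathring f$ uniformly, and that $f_j$ are corresponding weak solutions with common bounds on their size and support. By the equation they are weakly equicontinuous in $t$. Hence a subsequence converges weakly-$*$ for every $t$. The electric fields then converge pointwise and boundedly, and the limit is a weak solution for $B$ and $\mathring f$.

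\begin{prop}\label{UNI}
Let $\omega$ satisfy \eqref{O} and let $B\in L^1(0,T;C^\omega)$. Every weak solution is transported by a unique, continuous and measure preserving characteristic flow. Two weak solutions that agree at one time agree at all times.
\end{prop}

\begin{proof}
Speeds along characteristics change at a bounded rate. By Lemmata \ref{POT}(a) and \ref{OSG}, characteristics are unique in both time directions and depend continuously on their initial values. The flow $Z=(X,V)$ is the locally uniform limit of the flows of mollified fields, so it preserves measure. By the superposition principle \cite[Section 3]{ac}, a nonnegative solution of a continuity equation with integrable flux is the time marginal of a measure on integral curves. Therefore $f(t,Z(t,z))=f(0,z)$.

Let $\tilde f$ be a weak solution with the same initial value for a field $\tilde B\in L^1(0,T;C^\omega)$. Let $\xi(t)$ and $\eta(t)$ be the suprema of $|X-\tilde X|$ and $|V-\tilde V|$ over $\supp f(0)$. We subtract the characteristic equations and use Lemma \ref{POT}(a). This gives \eqref{INEQ} with $b=C(1+\|\tilde B\|_\omega)$ and any
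\begin{equation}\label{DEL}
\delta>\sup_{t,\ z\in\supp f(0)}\Big|\int_0^tV(s,z)\times(\tilde B-B)(s,X(s,z))\dd s\Big| .
\end{equation}
For $\tilde B=B$, Lemma \ref{OSG} yields $\xi=\eta=0$. The argument can be started at any time and run in either direction.
\end{proof}

\begin{thm}\label{WP}
Let $\omega$ satisfy \eqref{O} and let $\mathring f\in C^2_c(\RR^6)$.
\begin{itemize}
\item[\textnormal{(a)}] For every $B\in L^1(0,T;C^\omega)$, problem \eqref{VP} has exactly one weak solution $f_B$. It is continuous and preserves all $L^p$-norms.
\item[\textnormal{(b)}] If $B$ and $(B_j)$ lie in a bounded subset of $L^2(0,T;C^\omega)$ and $B_j\to B$ in the sense of distributions, then $f_{B_j}\to f_B$ in $C([0,T];L^2(\RR^6))$.
\end{itemize}
\end{thm}

\begin{proof}
\textit{Item} (a): We approximate $B$ in $L^1_{loc}$ by smooth fields that are bounded in $L^1(0,T;L^\infty)$. Lemma \ref{SUP} and the compactness property give a weak solution, which inherits the bound on the support. The rest is Proposition \ref{UNI}.

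\textit{Item} (b): For every interval $I$ we have $\int_I(B_j-B)\dd s\to0$ locally uniformly in $x$, by the Arzel\`a-Ascoli theorem. The characteristics of $f_B$ are equicontinuous in time. Freezing them on the intervals of a fine partition, we see that the supremum in \eqref{DEL} with $\tilde B=B_j$ tends to $0$. By Lemma \ref{OSG}, the flows $Z_j$ converge to $Z$ uniformly on $[0,T]\times\supp\mathring f$. Since $f_B$ is uniformly continuous,
\[
\|f_{B_j}(t)-f_B(t)\|_{L^2}^2=2\int\mathring f\,\big(f_B(t,Z(t))-f_B(t,Z_j(t))\big)\dd z\to0
\]
uniformly in $t$.
\end{proof}

\section{Non-uniqueness for all other moduli}

\begin{thm}\label{NU}
Let $\omega$ be a modulus that violates \eqref{O}. Let $\mathring f_0\in C^2_c(\RR^6)$, an integer $k\ge2$, $1\le\beta<3$ and $\delta>0$ be given. Then there exist a nonnegative $\mathring h\in C^k_c(\RR^6)$ with $\|\mathring h\|_{C^k_b}\le\delta$ and a compactly supported, divergence free field $B$ with
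\[
\sup_t\big(\|B(t)\|_\omega+\|B(t)\|_{W^{2,\beta}}+\|B(t)\|_{H^1}\big)\le\delta,\qquad B\in\bigcap_{p<\infty}L^\infty(0,T;W^{1,p}),
\]
such that \eqref{VP} with $\mathring f=\mathring f_0+\mathring h$ has a family $(f^a)_{a\in[0,1]}$ of weak solutions with $f^a(t)\ne f^{a'}(t)$ for all $a\ne a'$ and all $t\in\,]0,T]$.
\end{thm}

The proof occupies this section. It suffices to bound $\|B(t)\|_\omega$ by an absolute multiple of $\delta$.

\subsection{The packets}

Let $q:=k+9$. We will choose a large number $A$ and afterwards a small number $\theta_1>0$. For $n\ge1$ put
\begin{gather*}
\theta_{n+1}:=\theta_n^{1+1/A},\quad R_n:=\theta_n^A,\quad d_n:=\theta_n^{-3}R_n,\quad m_n:=R_n^{q+2},\quad M_n:=\theta_n^{-q-16},\quad b_n:=M_n^{-21},\\
\tau_n^{-2}:=\min\Big\{\delta\,\frac{\omega(d_n)}{d_n},\ \log^4\frac1{d_n}\Big\},\qquad t_n:=C_*\sum_{j\ge n}\tau_j\log\frac1{\theta_j},\qquad t_0:=t_1,
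\end{gather*}
where $C_*=C_*(q,A)$ is large. Note that $R_{n+1}=\theta_nR_n$. Packet $n$ will have size $R_n$, mass $m_n$ and distance $d_n$ from the lighter packets. It will be processed during $[t_{n+1},t_n]$. When $n$ is fixed we omit this index.

Constants $C$ and $O(\cdot)$ do not depend on $\theta_1$, on $n$ or on the solution under consideration. By $o(1)$ we mean a quantity that tends to $0$ with $\theta_1$, uniformly in the same sense. We write $u\prec u'$ if $u\le C\log^C(1/\theta)\,u'$. The letter $c$ denotes exponents that depend \emph{only on $q$}. Finitely many of them occur, and we choose $A$ so large that for all of them
\begin{equation}\label{A}
\theta^{-c}\le R^{-1/8}\qquad\text{and}\qquad\theta^{-c}\le R^{-(3/\beta-1)/2}.
\end{equation}

The failure of \eqref{O} is used only once. Since $\omega(r)/r$ is nonincreasing,
\[
\log\frac1{d_n}\,\sqrt{\frac{d_n}{\omega(d_n)}}\le(A+1)\int_{d_n}^{d_n^{A/(A+1)}}\frac{\mathrm dr}{\sqrt{r\omega(r)}},
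\]
and these intervals of integration do not overlap. Also, $\log(1/d_n)$ grows geometrically. Hence
\[
t_1=o(1),\qquad\tau_n=o(1),\qquad1/\tau_n\prec1 .
\]

For $z=(y,w)\in\RR^6$ we use the coordinates
\[
(\xi,\zeta):=(y_1,w_1)/b,\qquad p:=(y_2,y_3,w_2,w_3).
\]
The box $Q:=\{|\xi|\le\frac12,\ |\zeta|\le\theta^2,\ p\in[-1,1]^4\}$ has volume $|Q|=32b^2\theta^2$. Let $\mathring g$ be a smooth probability density supported in $Q$ with $\mathring g\le(1+1/M)/|Q|$ and $\|\mathring g\|_{C^k_b}\le\theta^{-c}$. Fix a point $x_*$ at distance at least $2$ from the spatial support of $\mathring f_0$, and define
\[
\mathring f_n(x,v):=m\tau^3R^{-6}\,\mathring g\Big(\frac{x-x_n}R,\frac{\tau(v-\ee_3)}R\Big),\qquad x_n:=x_*+d_n\ee_1,\qquad\mathring h:=\sum_{n\ge1}\mathring f_n .
\]
Then $\|\mathring f_n\|_{C^k_b}\le R^{q-k-4}\theta^{-c}\le R_n^4$, so $\mathring h$ is as required.

We construct $B=\sum_nB_n$ recursively. A \emph{truncated solution of level $l$} is the classical solution for the field $B_1+\dots+B_{l-1}$ and the datum $\mathring f_0+\dots+\mathring f_{l-1}$ plus a \emph{seed}. The seed is either zero or a translate of $\mathring f_l$ by a vector of length at most $\theta_ld_l$. We write $f=f_0+\dots+f_l$ for the parts transported from these summands. Let $F^l$ be the truncated solution with seed zero and $E^l$ its electric field.

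Given $F^n$, let $X_n$ and $\tilde X_n$ solve $\ddot X=E^n(t,X)$ with initial velocity $\ee_3$ and initial positions $x_n$ and $x_{n+1}$. Put $V=(V_1,V_2,V_3):=\dot X_n$, which is $\ee_3+o(1)$ on $[0,t_1]$, and
\begin{equation}\label{BN}
B_n(t,x):=\curl_x\Big(\frac{R^2}{\tau^2V_3(t)}\;\phi\Big(\frac t\tau,\frac{x-X_n(t)}R\Big)\,\ee_3\Big).
\end{equation}
The function $\phi=\phi_n(s,y)$ is defined in Sections \ref{CHAR} and \ref{FIELD}. It depends only on $F^n$, it is smooth in $y$ and piecewise continuous in $s$, and it satisfies
\begin{equation}\label{PHI}
\begin{gathered}
\supp\phi(s)\subset\{|y|\le2\theta^{-2}\},\qquad|D_y^2\phi|\le C_0,\qquad|D_y^3\phi|\le\theta^{-c},\\
|D^2_y\phi|\le C\tau^2\ \text{ for }t<t_{n+1},\qquad\phi=0\ \text{ for }t>t_n,
\end{gathered}
\end{equation}
with an absolute constant $C_0$. So $B_n(t)$ is supported within distance $2\theta d$ of $X_n(t)$, and $|B_n|\prec\theta d$. By Lemma \ref{SUP}, all truncated solutions are supported in one fixed ball. In particular, for $t\le t_1$ the part $f_0$ has distance at least $1$ from all packets and from the supports of all $B_n$.

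\begin{lem}\label{SEP}
Let $f$ be a truncated solution of level $l$, let $1\le n\le l$ and $t\le t_n$.
\begin{itemize}
\item[\textnormal{(a)}] $\|D_xE^n\|_\infty\le C$ and $\|E_f-E^n\|_\infty\le R_n^3$.
\item[\textnormal{(b)}] The particles of $f_n$ satisfy $|x-X_n|+|v-\dot X_n|\prec\theta_nd_n$. The point $\tilde X_n$ and, for $n<j\le l$, the point $X_j$ and the particles of $f_j$ are located at $X_n-d_n(\ee_1+o(1))$.
\item[\textnormal{(c)}] $\|E_{f_0+\dots+f_{n-1}}-E^n\|_\infty\le Cm_n$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $l$ and, for fixed $l$, on $n$. Only the separation of supports is taken from the induction hypothesis, so the constants do not accumulate.

By (b) on lower levels, $B_1,\dots,B_{n-1}$ have disjoint supports on $[0,t_n]$. By \eqref{PHI} their sum is uniformly Lipschitz there. Lemma \ref{SUP} gives $\|D_xE^n\|_\infty\le C$, $|\partial_vF^n_0|\le C$ and $|\partial_vF^n_i|\le CR_i^4$ for $1\le i<n$. Again by (b) on lower levels, $F^n$ does not meet the supports of $B_n,\dots,B_{l-1}$. Put $h:=f_0+\dots+f_{n-1}-F^n$ and $E':=E_{f_n+\dots+f_l}$. Then $h(0)=0$, and the derivative of $h$ along the characteristics of $f$ is $-(E_h+E')\cdot\partial_vF^n$. Since $\|E_h\|_\infty\le C\|h\|_\infty$, Gronwall's lemma yields
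\begin{equation}\label{EH}
\|E_h\|_\infty\le C\|E'\cdot\partial_vF^n\|_{L^\infty([0,t_n]\times\RR^6)} .
\end{equation}
As $\|E'\|_\infty\le CR_n^4$, this proves (a).

By (b) for smaller $n$, the particles named in (b) do not meet $B_1,\dots,B_{n-1}$. The remaining magnetic fields have total size $\prec\theta_nd_n$. By (a), applied to $f$ and to $F^j$, all curves in (b) therefore solve $\ddot x=E^n(t,x)$ up to an error $\prec\theta_nd_n$. Comparing their initial values and using $t_1=o(1)$, we obtain (b).

Finally, $|E'|\le Cm_n/d_i^2$ on $\supp F^n_i$ for $1\le i<n$, and $|E'|\le Cm_n$ on $\supp F^n_0$. Since $\sum_iR_i^4/d_i^2\le C$, item (c) follows from \eqref{EH}.
\end{proof}

Now let $t\le t_{n-1}$. The packet $F^n_i$ has distance at least $d_i/2$ from the ball $|x-X_n|\le d_n$, and $\sum_im_i/d_i^{q+2}\le C$. Together with (a) for the index $n-1$ (for the index $1$ if $n=1$), this gives
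\begin{equation}\label{SM}
|D_x^jE^n|\le C\quad(j\le q),\qquad|E_f-E^n|\le R_n^{5/2}\qquad\text{for }|x-X_n|\le d_n,\ t\le t_{n-1}.
\end{equation}
By (b), the particles of $f_n$ meet no magnetic field other than $B_n$ before $t_{n-1}$. By \eqref{SM}, the first estimate in (b) thus remains true up to $t_{n-1}$.

\subsection{The characteristic flow near a packet}\label{CHAR}

Fix $n$. We use the variables
\[
s=t/\tau,\qquad y=(x-X_n)/R,\qquad w=\mathrm dy/\mathrm ds,
\]
and dots on these variables denote $\mathrm d/\mathrm ds$. The packet $f_n$ becomes a probability density $g(s,y,w)$. Put
\[
\eps:=R/\tau,\qquad\sigma:=\tau^2R^{q-1},\qquad H:=D_xE^n(t,X_n),\qquad\Gamma(v)u:=\frac1{V_3}\big(v_3u_1,\ v_3u_2,\ -v_1u_1-v_2u_2\big).
\]
The matrix $H$ is symmetric. Up to time $t_{n-1}$ the particles of the packet obey
\begin{equation}\label{EOM}
\ddot y=\tau^2Hy+\Gamma(V+\eps w)\nabla\phi+\eps P(s,y)+\EE(s,y).
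\end{equation}
Here $\eps P$ comes from the Taylor terms of $E^n$ of degree $2,\dots,q-1$, so $P$ is a polynomial in $y$ with bounded coefficients. The term $\EE$ is the rest of the electric force. By \eqref{SM}, $|\EE|\le R$ for $|y|\le\theta^{-3}$. For $t\le t_n$, Lemma \ref{SEP} gives more precisely
\begin{equation}\label{EE}
\EE=\EE^T+\sigma\,\KK*\rho_g+\EE^L+O(\sigma R^2).
\end{equation}
The term $\EE^T=O(\sigma|y|^q)$ is the Taylor remainder of $E^n$, and $\EE^L=\tau^2R^{-1}E_{f_{n+1}+\dots+f_l}=O(\sigma)$ for $|y|\le2\theta^{-2}$.

Until it is switched off, $\phi$ has the form
\begin{equation}\label{FORM}
\phi=\chi(\theta^2|y|)\Big(\int_0^{y_1}G(s,u)\dd u+\frac\kappa2\,y_2^2-\frac{\tau^2}2\,y\cdot Hy+\pcor+\pcom\Big).
\end{equation}
For $t<t_{n+1}$ we take $G=\kappa=\pcor=\pcom=0$, and afterwards $\kappa=-1$. The functions $\pcor$ and $\pcom$ will have $C^3$-norm at most $R\theta^{-c}$ on $|y|\le2\theta^{-2}$. Hence, as long as $|z|\le\theta^{-2}$, equation \eqref{EOM} differs by at most $R\theta^{-c}$ from the \emph{model system}
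\begin{equation}\label{MOD}
\ddot y_1=G(s,y_1),\qquad\ddot y_2=\kappa y_2,\qquad\ddot y_3=\frac{\tau^2\,V\cdot Hy-V_1G-V_2\kappa y_2}{V_3}.
\end{equation}
Let $\Psi(s)$ be the fundamental matrix for $p$ in \eqref{MOD} when $y_1=G=0$, with $\Psi(0)$ the identity. It has determinant one. Since $s\le1/\tau\prec1$, we have $\|\Psi\|+\|\Psi^{-1}\|\prec1$.

\subsection{The field of a single packet}\label{FIELD}

We assemble $G$ from three building blocks, which we describe by their model flow in the $(y_1,w_1)$-plane.

\medskip\noindent\textit{Transfers.}
For $G=-y_1$ the flow is a rotation. For $G=y_1$ it is a symmetric matrix with eigenvalues $e^{\pm s}$. By the singular value decomposition, any $L\in SL_2(\RR)$ is produced by a rotation, a hyperbolic phase of length $\log\|L\|$ and another rotation. We call this the \emph{transfer} $L$. During a transfer, the length of a vector never exceeds the larger of its initial and final lengths.

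\medskip\noindent\textit{Cuts.}
Let $[\,\cdot\,]$ denote the nearest integer, and put
\[
\Sigma(\xi,\zeta):=(\xi,\ \zeta+M^{-2}[\xi/M]),\qquad\mathsf D(\xi,\zeta):=(M\xi,\zeta/M),\qquad\mathsf J(\xi,\zeta):=(\zeta,-\xi).
\]
Let $\varsigma$ be a smooth function with $|\varsigma'|+|\varsigma''|$ bounded by an absolute constant and $\varsigma(\xi)=[\xi/M]$ whenever $\dist(\xi,M(\ZZ+\frac12))\ge\frac14$. Fix $\eta\in C([0,1])$ with $\int_0^1\eta\cosh=1$ and $\int_0^1\eta\sinh=0$. A \emph{window} is a time interval of length one, with local time $r\in[0,1]$, on which
\[
G=y_1+\iota\,bM^{-2}\eta(r)\,\varsigma\Big(\frac{y_1}{b\cosh r}\Big),\qquad\iota\in\{-1,0,1\}.
\]
Suppose that a point enters the window with
\begin{equation}\label{REG}
|\xi|\le M^2,\qquad|\zeta|\le1/M,\qquad\dist\big(\xi/M,\ \ZZ+\tfrac12\big)\ge1/M .
\end{equation}
Then $y_1/(b\cosh r)=\xi+O(1/M)$ throughout, so $\varsigma$ is constant along its path. By variation of constants, the window acts on it as $\Sigma^\iota$ followed by a fixed matrix. With one transfer before and one after the window we therefore realize the maps
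\begin{align*}
S_1&:=\mathsf D^{-1}\Sigma\,\mathsf D^2,&S_1(\xi,\zeta)&=\big(M\xi,\ (\zeta+[M\xi])/M\big),&S_1^{-1}(\xi,\zeta)&=\big(\xi/M,\ M\zeta-[\xi]\big),\\
S_2&:=\mathsf J^{-1}\mathsf D^{-2}\Sigma\,\mathsf D^2\mathsf J,&S_2(\xi,\zeta)&=\big(\xi-[M\zeta],\ \zeta\big),&S_2^{-1}(\xi,\zeta)&=\big(\xi+[M\zeta],\ \zeta\big).
\end{align*}
These four operations are the \emph{cuts}. The composition $S_2S_1$ is a baker's map. A particle is \emph{regular} for a cut if the argument of $\Sigma^{\pm1}$, computed from its coordinates at the beginning of the cut, satisfies \eqref{REG}. Its model path then has $|(y_1,w_1)|\le CbM^2$. During a cut we multiply $G$ by $\chi(y_1/(bM^3))$. This does not affect regular particles, and it ensures $|G|\le CbM^3$.

\medskip\noindent\textit{The exposure.}
Define $\sigma'$, a real number $\Lambda$ and an integer $N$ by
\[
\sigma':=\sigma\theta^{q+12}/\theta_{n+1},\qquad\Lambda M^N=\theta b/\sigma',\qquad M^{15}\le\Lambda<M^{16}.
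\]
Then $1\le N\le C(q,A)$ and
\begin{equation}\label{SIG}
\sigma/M\le\theta^5\sigma',\qquad\sigma/b\le M^{-N-14}.
\end{equation}
In the \emph{exposure}, $G$ equals $-y_1,\ y_1,\ -y_1,\ y_1,\ -y_1$ on consecutive intervals of length $\frac{7\pi}4$, $\log\Lambda$, $\frac\pi2$, $\log\Lambda$, $\frac{7\pi}4$. Its flow has norm at most $\Lambda$ and ends at the identity. We regard the first unit of the first hyperbolic phase as a window with $\iota=0$. A particle is \emph{regular} for the exposure if $|\xi|,|\zeta|\le1$ at its beginning.

For a cut or the exposure, taking place on $[s_0,s_1]$, let $\alpha$ be the solution of the linear part $\ddot\alpha=\pm\alpha$ of the $y_1$-equation with $\alpha(s_1)=1$ and $\dot\alpha(s_1)=0$. An additional force in the $y_1$-equation changes $w_1(s_1)$ by its integral against $\alpha$. For a cut, $|\alpha|\le CM^4$. For the exposure a direct computation gives
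\begin{equation}\label{ALP}
\int_{s_0}^{s_1}\alpha\dd s=2\sqrt2\,\Lambda+O(1),\qquad\int_{s_0}^{s_1}|\alpha|\dd s\le C\Lambda .
\end{equation}

\noindent\textit{The schedule.}
Starting at $t=t_{n+1}$ we perform, in this order:
\begin{enumerate}
\item the transfer that undoes the free motion of $(y_1,w_1)$ during $[0,t_{n+1}]$;
\item $N$ \emph{foldings}, each consisting of $S_1$ and then $S_2$;
\item the exposure;
\item $N$ \emph{unfoldings}, each consisting of $S_2^{-1}$ and then $S_1^{-1}$;
\item the \emph{readout}, which is the transfer $(y_1,w_1)\mapsto\big(w_1/(\theta^2b),\,-\theta^2by_1\big)$.
\end{enumerate}
After that, $\phi=0$. Each operation has length at most $C(q)\log(1/\theta)$ in the variable $s$. So the schedule ends before $t_n$ if $C_*$ is large enough.

The difference $R\theta^{-c}$ between \eqref{EOM} and \eqref{MOD} is far larger than the width $bM^{-N}$ of the folded layers. The function $\pcor$ removes its effect on $\zeta$ order by order, as one corrects aberrations in beam optics.

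\begin{lem}\label{COR}
Consider a cut or the exposure on $[s_0,s_1]$, with model map $S$. There is a function $\pcor$, supported in time in the window, depending only on $F^n$ and of $C^3$-norm at most $R\theta^{-c}$ on $|y|\le2\theta^{-2}$, with the following property. If a regular particle has $|p(s_0)|\le1/\theta$, and if $|\EE|+|\nabla\pcom|\le\sigma\theta^{-c}$ along its path, then
\[
(\xi,\zeta)(s_1)=S\big((\xi,\zeta)(s_0)\big)+\Big(O(R^{1/2}),\ \ \frac1b\int_{s_0}^{s_1}\alpha\,\big(\EE_1+\partial_{y_1}\pcom\big)\dd s+O(\sigma R^{1/2})\Big).
\]
\end{lem}

\begin{proof}
\textit{Step 1 - Every polynomial can be generated in a window:} Let $y(r,z)$ be the position for \eqref{MOD} with $G=y_1$ and the value $z$ at $r=0$. Let $\alpha_0(r)=\alpha_+e^r+\alpha_-e^{-r}$ with $\alpha_+^2+\alpha_-^2=1$, and fix a degree $D$. We claim that every polynomial $\Pi(z)$ of degree at most $D$ can be written as
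\begin{equation}\label{GEN}
\Pi(z)=\int_0^1\alpha_0(r)\,u\big(r,y(r,z)\big)\dd r,
\end{equation}
where $u(r,\cdot)$ is a polynomial of degree at most $D$ whose coefficients are continuous in $r$ and bounded by $C$ times those of $\Pi$.

The coefficients of the $y_3$-equation are $o(1)$. Suppose first that they vanish. In suitable complex linear coordinates $(a_\pm,a'_\pm,y_3,w_3)$ of $z$ we then have
\[
y(r,z)=\big(a_+e^r+a_-e^{-r},\ \ a'_+e^{ir}+a'_-e^{-ir},\ \ y_3+rw_3\big).
\]
Each monomial in these six coordinates occurs in exactly one power $y(r,z)^\nu$, where $\nu$ is a multi-index. Its coefficient is a nonzero multiple of $r^le^{(j+ij')r}$, and different monomials in the same power have different triples $(l,j,j')$. These functions of $r$ are linearly independent, and they remain so after multiplication by $\alpha_0$. Choosing $u=\vartheta(r)y^\nu$ with $\vartheta$ from a dual basis, we generate any single monomial. Taking real parts, we obtain a linear right inverse $\Pi\mapsto u$ of \eqref{GEN}.

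The polynomials of degree at most $D$ form a finite dimensional space. A Neumann series therefore gives a right inverse of comparable norm for all nearby $\alpha_0$ and all nearby linear systems. The claim follows by compactness of the unit circle.

\medskip
\textit{Step 2 - Choice of the correction:} Fix the value $\nu\in\ZZ$ of $[\xi/M]$ in \eqref{REG}. For the exposure there is only one case. The linear part of the model has a fundamental matrix of norm at most $\theta^{-c}$. By a continuity argument, a regular particle stays within $R\theta^{-c}$ of its model path. This proves the assertion on $\xi$. It also shows that the particle stays in a region where $G$ is affine in $y_1$ and all cut-off functions are constant.

In this region we take $\pcor=\sum_{j=1}^q\eps^jU_j(s,y)$ with polynomials $U_j(s,\cdot)$. Without $\EE$ and $\pcom$, equation \eqref{EOM} is then polynomial in $z$ and $\eps$. We insert a formal series $\sum_j\eps^jz_j$ with $z_0(s_0)=z(s_0)$ and $z_j(s_0)=0$ for $j\ge1$. The term $z_0=(y^0,w^0)$ is the model path, which is affine in $z(s_0)$. For $j\ge1$,
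\[
\dot z_j=\mathcal A(s)z_j+\big(0,\ \Gamma(V)\nabla U_j(s,y^0)\big)+\mathcal R_j .
\]
Here $\mathcal A$ is the matrix of the linear part of \eqref{MOD}, and $\mathcal R_j$ is a polynomial in $z_0,\dots,z_{j-1}$ that is determined by $U_1,\dots,U_{j-1}$. The $y_1$-equation of the model does not involve $p$. Hence the $w_1$-component of $z_j(s_1)$ is the sum of $\int\alpha\,\partial_{y_1}U_j(s,y^0)\dd s$ and a polynomial in $z(s_0)$ that does not depend on $U_j$.

We express this polynomial through the value $z^*$ of $z_0$ at the beginning of the window. In the window, $y^0$ is the sum of $y(r,z^*)$ and a function of $r$, and $\alpha$ is a multiple of some $\alpha_0$ with a factor between $\theta^c$ and $\theta^{-c}$. By Step 1 we can choose $\partial_{y_1}U_j$, and then $U_j$ by integration, such that the $w_1$-component of $z_j(s_1)$ vanishes identically. By induction on $j\le q$, all degrees are bounded in terms of $q$ and all coefficients are bounded by $\theta^{-c}$.

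For a cut, we multiply the potential belonging to $\nu$ by a cut-off function of $y_1/(b\cosh r)$. It is supported in $[M(\nu-\frac12),M(\nu+\frac12)]$ and equals $1$ at distance $\frac14$ or more from the endpoints. Summing over $\nu$, we obtain $\pcor$ with the stated norm.

\medskip
\textit{Step 3 - The true path:} The sum $\hat z=\sum_{j\le q}\eps^jz_j$ solves the polynomial system with a defect of at most $\eps^{q+1}\theta^{-c}\le\sigma R$. So $\Delta:=z-\hat z$ satisfies $\Delta(s_0)=0$ and
\[
\dot\Delta=\mathcal A\Delta+\big(0,\ \EE+\Gamma(V)\nabla\pcom\big)+O\big(R\theta^{-c}(|\Delta|+\sigma)\big).
\]
Variation of constants first gives $|\Delta|\le\sigma\theta^{-c}$. Used once more, together with \eqref{A}, it gives the formula for $\zeta$.
\end{proof}

It remains to define $\pcom$, which cancels the predictable part of $\EE_1$ during the exposure. For $0\le j\le N$ let $\mathcal C_j$ be the set of all numbers
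\begin{equation}\label{DIG}
\zeta=M^{-j}\Big(u+\sum_{i<j}\nu_iM^i\Big),\qquad\nu_i\in\ZZ,\quad|\nu_i|\le\frac M2-2,
\end{equation}
with $|u|\le\theta^2(1+1/M)$. Any number of the form \eqref{DIG} with $|u|\le\frac14$ satisfies $|\zeta|\le\frac12-\frac3{2M}$. Let $\mathcal P:=[-1-\frac1M,1+\frac1M]^4$ and
\[
Z_j:=\big\{|\xi|\le\tfrac12,\ \ \zeta\in\mathcal C_j,\ \ p\in\Psi(s)\mathcal P\big\},
\]
where $s$ is the time at which the first transfer and $j$ foldings are complete. Then $|Z_j|\le(1+C/M)|Q|$.

We transport the function $|Q|^{-1}\mathbf 1_{Z_N}$ by the linear model flow of the exposure and call its spatial density $\rho^*(s)$. With $\KK_*(y):=(1-\chi(M^{45}|y|))\KK(y)$ we define, during the exposure,
\begin{gather*}
\EE^*:=\EE^T+\sigma\,\KK_**\rho^*+\tau^2R^{-1}m_{n+1}\,\KK(X_n+Ry-\tilde X_n),\\
\pcom:=-\int_0^{y_1}\EE^*_1(s,u,y_2,y_3)\dd u .
\end{gather*}
At all other times $\pcom=0$. Its $C^3$-norm on $|y|\le2\theta^{-2}$ is at most $\sigma\theta^{-c}$. This completes the definition of $B_n$. Since $G(s,0)=0$ and $|\partial_{y_1}G|$ is bounded by an absolute constant, \eqref{FORM} satisfies \eqref{PHI}.

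\subsection{Amplification of a displacement}

Let $\mathbf z=(\mathbf y,\mathbf w)$ be the model path that starts the readout at $(\xi,\zeta,p)=(0,\theta,0)$. After the readout we continue it by $\ddot{\mathbf y}=\tau^2H\mathbf y$. Let $Y_n$ be the solution of $\mathrm d^2Y/\mathrm dt^2=HY$ on $[0,t_{n-1}]$ that equals $R\mathbf y$ after the readout. We claim that
\begin{equation}\label{Y}
Y_n=R_n\theta_n^{-1}\big(\ee_1+o(1)\big),\qquad|\mathrm dY_n/\mathrm dt|\le CR_n\theta_n^{-1}.
\end{equation}
During the readout $\mathbf y_2=0$, and $(\mathbf y_1,\mathbf w_1)$ moves from $(0,b\theta)$ to $(1/\theta,0)$. Its length is constant in the rotations and grows like $e^s$ in between, so $\int|(\mathbf y_1,\mathbf w_1)|\dd s\le C/\theta$. Moreover, $V_1/V_3=o(1)$ has $s$-derivative $O(\tau)$. Integrating the last equation of \eqref{MOD} by parts, we get
\[
\mathbf w_3=-\frac{V_1}{V_3}\mathbf w_1+O\Big(\frac\tau\theta+\tau^2\int|\mathbf y_3|\dd s\Big).
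\]
Hence $\mathbf y_3=o(1)/\theta$, and $\mathbf w_3=O(\tau/\theta)$ at the end of the readout. As $H$ is bounded and $t_1=o(1)$, this proves \eqref{Y}.

\begin{defn}
Packet $n$ of a truncated solution \textbf{carries the signal} $a\in\RR$ if it is nonzero and
\[
\iint|x-X_n(t)-aY_n(t)|\,f_n(t)\dd x\dd v\le m_nR_n\theta_n^{-1/2},\qquad t_n\le t\le t_{n-1}.
\]
\end{defn}

\begin{prop}\label{AMP}
There are numbers $\gamma_n\in[5,6]$ such that the following holds for every truncated solution of level $l>n$. If packet $n+1$ carries a signal $a\in[0,1]$, then packet $n$ carries the signal $\gamma_na$.
\end{prop}

\begin{proof}
Masses refer to the probability density $g$. Since the flow preserves measure, $g\le(1+1/M)/|Q|$ at all times.

\medskip
\textit{Step 1 - Bounds for all particles before the readout:} We argue as long as $|z|\le\theta^{-2}$. Before the first cut and during the exposure the model is linear, and the particles follow it up to $R\theta^{-c}$. Each of these two periods changes $(\xi,\zeta)$ by $O(R^{1/2})$ in total. During the cuts $|G|\le CbM^3$, and their total length is $\prec1$. Hence $|(y_1,w_1)|\prec bM^3$ outside the exposure. During the exposure, $(y_1,w_1)$ lies in the image of a disc of such a radius under a matrix with determinant one and norm at most $\Lambda$.

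Thus $(y_1,w_1)$ always lies in a set of area $\prec b^2M^6$, and $|(y_1,w_1)|\prec\Lambda bM^3\le M^{-2}$. Variation of constants gives $|\Psi^{-1}p-p(0)|\prec M^{-2}$. Consequently $p\in\Psi(s)\mathcal P$ and $|z|\prec1$, which justifies the assumption $|z|\le\theta^{-2}$.

By Lemma \ref{POT}(b) and \eqref{EE}, $|\EE|\prec\sigma M^6\theta^{-2}$ along all particles. So Lemma \ref{COR} applies. For a cut we have $b^{-1}\int|\alpha\EE_1|\dd s\le\sigma M^{11}/b$. By \eqref{SIG}, a regular particle therefore satisfies
\begin{equation}\label{CUT}
(\xi,\zeta)(s_1)=S\big((\xi,\zeta)(s_0)\big)+\big(O(R^{1/2}),\ O(M^{-N-3})\big).
\end{equation}

\textit{Step 2 - Folding:} Let $(\xi_j,\zeta_j)$ be the coordinates of a particle after the first transfer and $j$ foldings, and let $\nu_j:=[M\xi_j]$. We call the particle \emph{good} if for all $j<N$
\begin{equation}\label{GOOD}
|\xi_j|\le\tfrac12-\tfrac3M\qquad\text{and}\qquad|M\xi_j-\nu_j|\le\tfrac12-\tfrac3M .
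\end{equation}
For $j=0$, all particles outside a set of mass $C/M$ lie in $Z_0$, and those outside $Z_0$ violate \eqref{GOOD}. A particle in $Z_j$ that satisfies \eqref{GOOD} is regular for $S_1$. Since $|\zeta_j|\le\frac12-\frac3{2M}$, it is then also regular for $S_2$, with the same integer $\nu_j$. By \eqref{CUT},
\begin{equation}\label{BAK}
\xi_{j+1}=M\xi_j-\nu_j+O(R^{1/2}),\qquad\zeta_{j+1}=(\zeta_j+\nu_j)/M+O(M^{-N-3}).
\end{equation}
By induction, a particle that satisfies \eqref{GOOD} at all steps before $j$ has $\zeta_j$ of the form \eqref{DIG} with $|u|\le\theta^2+O(M^{-3})$, and it lies in $Z_j$.

The points of $Z_j$ that violate \eqref{GOOD} have volume at most $C|Q|/M$. Hence the particles that are not good have mass at most $C/M$. At the beginning $s_0$ of the exposure all good particles lie in $Z_N$. The upper bounds for $g$ and $|Z_N|$ now force
\begin{equation}\label{UNIF}
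\big\|g(s_0)-|Q|^{-1}\mathbf 1_{Z_N}\big\|_{L^1}\le C/M .
\end{equation}

\textit{Step 3 - Exposure:} We begin with the packet's own field. Since $\|\rho_g\|_\infty\le M^{43}$, replacing $\KK$ by $\KK_*$ changes $\KK*\rho_g$ by $O(1/M)$. The kernel $\KK_*$ has Lipschitz constant at most $\theta^{-c}$. So replacing the true flow after $s_0$ by the linear model flow costs another $O(1/M)$. With \eqref{UNIF} we obtain
\[
\KK*\rho_g=\KK_**\rho^*+\KK_**\mu+O(1/M),\qquad\|\mu(s)\|_{L^1}\le C/M .
\]
For the good particles $(y_1,w_1)$ lies in a set of area $Cb^2$. Fubini's theorem, Lemma \ref{POT}(b), \eqref{SIG} and \eqref{ALP} give
\[
\int_{s_0}^{s_1}|\alpha|\int_{\mathrm{good}}\sigma|\KK_**\mu|\,g\dd z\dd s\prec\Lambda\,\frac\sigma M\,\theta^{-2}\le\Lambda\theta^3\sigma' .
\]
We call a good particle a \emph{survivor} if $\int|\alpha|\,\sigma|\KK_**\mu|\dd s\le\Lambda\theta\sigma'$ along its path. By Markov's inequality, the particles that are not survivors have mass $\prec\theta^2$.

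Next we consider $\EE^L$. The packets $n+2,n+3,\dots$ contribute $O(\sigma\theta^{2q+10})=O(\theta\sigma')$. Lemma \ref{SEP}(a) gives $|X_{n+1}-\tilde X_n|\le CR^3$. By the hypothesis on packet $n+1$ and Lemma \ref{SEP}(b), at $x=X_n+Ry$ we have
\[
E_{f_{n+1}}(x)=m_{n+1}\,\KK\big(x-\tilde X_n-aY_{n+1}\big)+O\big(m_{n+1}d^{-3}R_{n+1}\theta_{n+1}^{-1/2}\big).
\]
Note that $\sigma'=\tau^2R^{-1}m_{n+1}d^{-3}R_{n+1}/\theta_{n+1}$ and $|Y_{n+1}|+R|y|\le\theta^2d$. We expand in $aY_{n+1}$. The term of order zero is cancelled by $\pcom$. Altogether, along every particle,
\begin{gather*}
\EE_1+\partial_{y_1}\pcom=a\,\mathcal S(s)+\sigma(\KK_**\mu)_1+O\big(\theta_{n+1}^{1/2}\sigma'\big),\\
\mathcal S:=-\tau^2R^{-1}m_{n+1}\;\ee_1\cdot D\KK(X_n-\tilde X_n)\,Y_{n+1}.
\end{gather*}
By Lemma \ref{SEP}(b) and \eqref{Y}, $\mathcal S=(2+o(1))\sigma'$. We define
\[
\gamma_n:=\frac1{\Lambda\sigma'}\int_{s_0}^{s_1}\alpha\,\mathcal S\dd s=4\sqrt2+o(1).
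\]
This number does not depend on $l$, on $a$ or on the seed. Recall that $M^N\Lambda\sigma'/b=\theta$. By Lemma \ref{COR}, a survivor leaves the exposure with $\xi=\xi_N+O(R^{1/2})$ and with $\zeta$ of the form \eqref{DIG}, where $j=N$, the digits $\nu_i$ are unchanged, and
\begin{equation}\label{U}
u=\theta\big(\gamma_na+O(\theta_{n+1}^{1/2})\big).
\end{equation}

\textit{Step 4 - Unfolding:} We claim that after $N-j$ unfoldings a survivor has $\xi=\xi_j+O(R^{1/2})$, and that its $\zeta$ has the form \eqref{DIG} with the digits $\nu_0,\dots,\nu_{j-1}$ and with $u$ as in \eqref{U}.

Suppose this holds for $j+1$. Then $|M\zeta-\nu_j|\le\frac12-\frac3{2M}$. So the particle is regular for $S_2^{-1}$, which adds $\nu_j$ to $\xi$. By \eqref{GOOD} and \eqref{BAK}, $|\xi_{j+1}|\le\frac12-\frac2M$. So the particle is next regular for $S_1^{-1}$, again with the integer $\nu_j$. Now \eqref{CUT} and \eqref{BAK} give the claim for $j$, because $u$ changes only by $O(M^{-3})$.

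Thus the survivors begin the readout with $|\xi|\le1$ and $\zeta=\theta(\gamma_na+O(\theta_{n+1}^{1/2}))$.

\medskip
\textit{Step 5 - Readout:} From now on the model is linear. Consider the model path with initial value $z-\gamma_na\mathbf z$, where $z$ is a survivor. Its $(y_1,w_1)$-part is $O(\theta_{n+1}^{1/2}/\theta)$ at the beginning and at the end of the readout, hence throughout. Its $p$-part is then $\prec\theta_{n+1}^{1/2}/\theta$. After the readout the linear flow has norm $\prec1$. The true path follows the linear one up to $R\theta^{-c}$ and stays in $|z|\prec1/\theta$. So the survivors satisfy $|y-\gamma_na\mathbf y|\prec\theta_{n+1}^{1/2}/\theta$ up to time $t_{n-1}$.

The other particles have mass $\prec\theta^2$, and they satisfy $|y|\prec\theta^{-2}$ by Lemma \ref{SEP}(b) and the remark after \eqref{SM}. Therefore
\[
\int|y-\gamma_na\mathbf y|\,g\dd z\prec\theta_{n+1}^{1/2}/\theta=\theta^{-1/2}\,\theta^{1/(2A)} .
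\]
For small $\theta_1$ the left-hand side is at most $\theta^{-1/2}$. This is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{NU}}

\textit{Step 1 - The field:} By \eqref{BN}, $B=\sum_nB_n$ is divergence free, and the series converges uniformly. At each time the $B_n$ are supported in disjoint balls of diameter less than $d_n$, by Lemma \ref{SEP}(b). From \eqref{PHI}, the definition of $\tau_n$ and the concavity of $\omega$ we get
\[
|B_n(t,x)-B_n(t,x')|\le C_1\tau_n^{-2}\min\{|x-x'|,d_n\}\le C_1\delta\,\omega(|x-x'|)
\]
with an absolute constant $C_1$. At most two indices contribute for given $x,x'$. Hence $\|B(t)\|_\omega\le2C_1\delta+o(1)$. Moreover,
\[
\|B_n(t)\|_{W^{1,p}}\le C\tau_n^{-2}d_n^{3/p},\qquad\|B_n(t)\|_{W^{2,\beta}}\le\theta_n^{-c}R_n^{3/\beta-1}.
\]
By \eqref{A} these bounds are summable, and for each fixed $p<\infty$ the sums are $o(1)$.

\medskip
\textit{Step 2 - Finite chains:} Let $a\in[0,1]$ and $a_n:=a/(\gamma_1\cdots\gamma_{n-1})$. Let $f^{a,l}$ be the truncated solution of level $l$ whose seed is $\mathring f_l$ translated by $a_l\,(Y_l,\mathrm dY_l/\mathrm dt)(0)$. This is admissible by \eqref{Y}. Up to time $t_{l-1}$ the particles of the seed obey \eqref{EOM} with $\phi=0$, so $|x-X_l-a_lY_l|\prec R_l$. Thus packet $l$ carries the signal $a_l$. By Proposition \ref{AMP}, packet $n$ carries the signal $a_n$ for every $n\le l$.

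By Lemma \ref{SEP}(b), the function $\chi_n(x):=\chi(8|x-X_n(t_n)|/d_n)$ equals $1$ on packet $n$ at time $t_n$ and vanishes on all other parts of the solution. So $f=f^{a,l}$ satisfies
\begin{equation}\label{OBS}
\Big|\frac1{m_n}\iint\chi_n(x)\,\big(x-X_n(t_n)\big)f(t_n)\dd x\dd v-a_nY_n(t_n)\Big|\le R_n\theta_n^{-1/2}.
\end{equation}

\textit{Step 3 - The limit:} The data of $f^{a,l}$ converge uniformly to $\mathring f_0+\mathring h$. By the compactness property, a subsequence converges to a weak solution $f^a$ for this datum and the field $B$. It satisfies \eqref{OBS} for all $n$.

Let $a\ne a'$. Then $|a_n-a'_n|\ge6^{-n}|a-a'|$, while $\theta_n$ decays doubly exponentially. By \eqref{Y} and \eqref{OBS}, $f^a(t_n)\ne f^{a'}(t_n)$ for all large $n$. On $[t_n,T]$ the field $B$ is Lipschitz in $x$. Proposition \ref{UNI} therefore gives $f^a(t)\ne f^{a'}(t)$ for all $t\ge t_n$. Since $t_n\to0$, the proof is complete. \qed

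\begin{com}
The coefficients of the linear Vlasov equation with the fields $E_{f^a}$ and $B$ are divergence free and locally in $W^{1,p}$. By \cite{dl}, each $f^a$ is renormalized and preserves all $L^p$-norms. Renormalization also justifies the $L^2$-estimate of \cite[Proposition 11]{knopf} when only one of the two solutions is strong. A strong solution in the sense of \cite{knopf} would thus coincide with every $f^a$, so none exists for this datum and this field.
\end{com}

\section{An optimal control problem with a tracking type cost functional}

Let $\mathring f\in C^2_c(\RR^6)$, $f_d\in L^2(\RR^6)$ and $K>0$. In analogy to \eqref{BK} we put
\[
\mathbb B_K^\omega:=\big\{B\;\big|\;\|B\|_{L^2(0,T;C^\omega)}+\|B\|_{L^2(0,T;H^1)}\le K\big\}.
\]

\begin{thm}\label{OC}
For a modulus $\omega$, the following statements are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] Condition \eqref{O} holds.
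\item[\textnormal{(ii)}] For all $\mathring f\in C^2_c(\RR^6)$ and all $B\in\mathbb B^\omega_K$, problem \eqref{VP} has exactly one weak solution.
\end{itemize}
If they hold, the cost functional \eqref{J} attains its minimum on $\mathbb B^\omega_K$.
\end{thm}

\begin{proof}
The equivalence follows from Theorems \ref{WP} and \ref{NU}. The set $\mathbb B_K^\omega$ is convex and bounded in $L^2(0,T;H^1)$, and it is closed by Fatou's lemma. A minimizing sequence thus has a subsequence $(B_j)$ that converges weakly in this space to some $\bar B\in\mathbb B^\omega_K$. By Theorem \ref{WP}(b), $f_{B_j}(T)\to f_{\bar B}(T)$ in $L^2$. The second term of $J$ is weakly lower semicontinuous. Hence $\bar B$ is optimal.
\end{proof}

\begin{cor}\label{SOB}
Let $1\le\beta<\infty$. Problem \eqref{VP} has exactly one weak solution for all $\mathring f\in C^2_c(\RR^6)$ and all $B\in\mathbb B^\beta_K$ if and only if $\beta\ge3$. In that case $J$ attains its minimum on $\mathbb B^\beta_K$.
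\end{cor}

\begin{proof}
For $\beta\ge3$, the space $W^{2,\beta}(\RR^3)$ embeds into $C^\omega$ with $\omega(r)=r\log(e+1/r)$; see \cite{bw} for $\beta=3$. This modulus satisfies \eqref{O}, and the previous proof applies. For $\beta<3$ we use Theorem \ref{NU} with $\omega(r)=\sqrt r$.
\end{proof}

Theorem \ref{NU} provides data that are $C^k$-close to a given one, for any finite $k$. We do not know whether, when \eqref{O} fails, every nonzero datum admits a field for which the state is not unique.

\begin{thebibliography}{99}
\small
\bibitem{ac} L.~Ambrosio, G.~Crippa, Continuity equations and ODE flows with non-smooth velocity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014).
\bibitem{bw} H.~Brezis, S.~Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980).
\bibitem{ck} R.~Colombo, A.~Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.
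\bibitem{ciss} G.~Crippa, M.~Inversi, C.~Saffirio, G.~Stefani, Existence and stability of weak solutions of the Vlasov-Poisson system in localised Yudovich spaces, \emph{Nonlinearity} 37 (2024).
\bibitem{dl} R.~J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{echo} R.~W.~Gould, T.~M.~O'Neil, J.~H.~Malmberg, Plasma wave echo, \emph{Phys. Rev. Lett.} 19 (1967).
\bibitem{hwx} F.~Huang, J.~Wu, H.~Xiong, Sharp nonuniqueness for the three-dimensional Vlasov-Poisson system, arXiv:2612.09784.
\bibitem{iac} M.~Iacobelli, Non-uniqueness for the forced one-dimensional Vlasov-Poisson equation, arXiv:2610.31629.
\bibitem{jr} J.~Junn\'e, A.~Rege, Stability estimates in kinetic Wasserstein distances for the Vlasov-Poisson system with Yudovich density, arXiv:2503.07122.
\bibitem{knopf} P.~Knopf, Optimal control of a Vlasov-Poisson plasma by an external magnetic field. The basics for variational calculus, arXiv:1708.02464 (2017).
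\bibitem{kw} P.~Knopf, J.~Weber, Optimal control of a Vlasov-Poisson plasma by fixed magnetic field coils, \emph{Appl. Math. Optim.} 81 (2020).
\bibitem{lp} P.-L.~Lions, B.~Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system, \emph{Invent. Math.} 105 (1991).
\bibitem{loeper} G.~Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{miot} E.~Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016).
\bibitem{pf} K.~Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data, \emph{J. Differential Equations} 95 (1992).
\bibitem{rege1} A.~Rege, Propagation of velocity moments and uniqueness for the magnetized Vlasov-Poisson system, arXiv:2209.03264.
\bibitem{rege2} A.~Rege, Stability estimates for magnetized Vlasov equations, arXiv:2402.13377.
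\bibitem{rein} G.~Rein, Collisionless kinetic equations from astrophysics: the Vlasov-Poisson system, in \emph{Handbook of Differential Equations: Evolutionary Equations}, Vol.~3, Elsevier (2007).
\bibitem{sch} J.~Schaeffer, Global existence of smooth solutions to the Vlasov-Poisson system in three dimensions, \emph{Comm. Partial Differential Equations} 16 (1991).
\end{thebibliography}

\end{document}
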